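\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem*{citedthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Uh}{\widehat U}
\newcommand{\Ub}{\overline U}

\numberwithin{equation}{section}

\begin{document}

\title[Periodicity in Coclass Graphs]
{Periodicity in the Coclass Graphs of Nilpotent Algebras and Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodicity conjecture of Eick and Moede for nilpotent associative algebras
over a finite field is proved, with an explicit period. The periodicity
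conjectures of Distler and Eick for nilpotent semigroups are proved over all
fields of positive characteristic and all algebraically closed fields, and are
disproved over every number field. The number of nilpotent semigroups of order
$n$ and fixed coclass is shown to be a quasi-polynomial for large $n$, and its
leading term is determined.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
A finite-dimensional associative algebra $A$ over a field $K$ is nilpotent of
class $c$ if $A^c\neq0=A^{c+1}$, and its coclass is then $\dim A-c$. A finite
semigroup $S$ with zero is nilpotent of class $c$ and coclass $r$ if the same is
true of its contracted algebra $KS$, which has the non-zero elements of $S$ as a
basis.
\end{defn}

Fix $r\geq1$. The coclass graph $\A_{r,K}$ has as vertices the isomorphism
classes of nilpotent $K$-algebras of coclass $r$, with an edge from the
\emph{parent} $A/A^c$ to $A$ whenever $A$ has class $c$ and both are vertices.
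The tree formed by $A$ and its descendants is written $\T(A)$, and is a
\emph{coclass tree} if exactly one infinite path $A=A_1\to A_2\to\cdots$ starts
at its root. Such a tree is \emph{virtually periodic} if there is an isomorphism
$\mu:\T(A_l)\to\T(A_{l+d})$ for some positive integers $l$ and $d$.

For the corresponding graphs of finite $p$-groups, periodicity theorems were
proved by du Sautoy \cite{dusautoy} and by Eick and Leedham-Green \cite{elg}.
Eick and Moede \cite{em1} described the infinite paths of $\A_{r,K}$ and showed
that there are only finitely many maximal ones when $K$ is finite. On
computational evidence they conjectured in \cite{em2} that, over a finite field,
every maximal coclass tree is virtually periodic. Our first theorem proves this.

\begin{thm}
\label{algebras}
Over any field $K$, each vertex of $\A_{r,K}$ of class at least $4r+2$ has its
$r$th ancestor on an infinite path. Suppose that $K=\F_q$ has characteristic
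$p$, let $p^e$ be the least power of $p$ with $p^e\geq r$, and put $d=(q-1)p^e$.
Then the following hold for $c\geq3r+2$.
\begin{enumerate}
\item If $A$ and $B$ are the vertices of classes $c$ and $c+d$ on an infinite
path, then $\T(A)\cong\T(B)$.
\item The number of isomorphism classes of nilpotent $K$-algebras of coclass $r$
and class $c$ depends only on the residue of $c$ modulo $d$.
\end{enumerate}
\end{thm}

\noindent An example will show that the distance $r$ in the first assertion
cannot be reduced.

We turn next to semigroups. Those of coclass at most $2$ were classified by
Distler \cite{distler}. For general $r$, Distler and Eick \cite{de} introduced
the full subgraph $\G_{r,K}$ of $\A_{r,K}$ on the algebras $KS$, labelling each
vertex $A$ with the number of isomorphism classes of semigroups $S$ for which
$KS\cong A$. Coclass trees are defined in $\G_{r,K}$ as above. A virtually
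periodic one is \emph{strongly} virtually periodic if $\mu$ can be chosen so
that, for every vertex $B$ of $\T(A_l)$, the label of $\mu^i(B)$ is a polynomial
in $i$. Three conjectures are made in \cite{de}, each for an arbitrary field $K$.
Conjecture~1 says that the number of maximal infinite paths in $\G_{r,K}$ is
finite and independent of $K$. Conjectures~2 and~3 say that every maximal coclass
tree is virtually periodic and strongly virtually periodic respectively. They are
proved there for $r=1$ and supported by computations over finite fields for
$r=2,3$. The next two theorems decide all three.

\begin{thm}
\label{semigroups}
For every field $K$, the number of maximal infinite paths in $\G_{r,K}$ is
bounded in terms of $r$. If $K$ has positive characteristic or is algebraically
closed, then every maximal coclass tree of $\G_{r,K}$ is strongly virtually
periodic, with polynomials of degree at most $r$.
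\end{thm}

\begin{thm}
\label{failure}
For $r\geq3$, the graph $\G_{r,\Q}$ has more maximal infinite paths than
$\G_{r,\mathbb C}$. For $r\geq13$ and every number field $K$, the graph
$\G_{r,K}$ has a maximal coclass tree which is not virtually periodic.
\end{thm}

The classification scheme proposed in \cite{de} needs only one field, so it
remains valid for any of the fields in Theorem~\ref{semigroups}. We do not
decide periodicity for the other fields of characteristic zero, and we do not
claim that $13$ is minimal.

The proofs encode an algebra of large class by an ideal of bounded dimension,
together with the action on it of a single generator. In the last section we use
this encoding to obtain the following enumeration, which is contained in
\cite{distler} for $r\leq2$.

\begin{thm}
\label{formula}
The number $\Sigma_{n,r}$ of isomorphism classes of nilpotent semigroups of
order $n$ and coclass $r$ is a quasi-polynomial in $n$ for all large $n$, and
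\[
\Sigma_{n,r}=\frac{n^r}{2^r\,r!}\prod_{i=1}^r\bigl(1+2^{2i-1}\bigr)+O(n^{r-1}).
\]
\end{thm}

\section{Algebras of large class and the proof of Theorem~\ref{algebras}}

We start with an elementary lemma, whose semigroup form is in
\cite[\S2]{distler}.

\begin{lem}
\label{leading}
Let $A$ have coclass $r$ and class $c\geq r+2$. There is a hyperplane
$H\supseteq A^2$ such that $x^c\neq0$ if and only if $x\notin H$. For such an $x$
and $r+1\leq i\leq c$, the elements $x^i,\ldots,x^c$ form a basis of $A^i$.
\end{lem}

\begin{proof}
Put $V=A/A^2$. Multiplication maps $V^{\otimes i}$ onto $A^i/A^{i+1}$, so the
dual $F_i$ of the latter is a subspace of $(V^*)^{\otimes i}$, and
$F_{i+1}\subseteq(F_i\otimes V^*)\cap(V^*\otimes F_i)$. The spaces
$F_1,\ldots,F_c$ are non-zero and their dimensions add up to $c+r$. Hence
$\dim F_j=1$ for some $j\leq r+1$.

Suppose that $F_i=Kf$ with $i<c$. A non-zero element of $F_{i+1}$ can be written
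as $f\otimes\lambda=\lambda'\otimes f$. Applying this equation $i$ times gives
$f\otimes\lambda^{\otimes i}=(\lambda')^{\otimes i}\otimes f$, so $f$ is a
multiple of $\lambda^{\otimes i}$. Thus $f$ determines $\lambda$ up to a scalar,
and $F_{i+1}=K\lambda^{\otimes(i+1)}$. By induction there is one $\lambda$ with
$F_i=K\lambda^{\otimes i}$ for $j\leq i\leq c$. Both assertions follow on taking
$H/A^2=\ker\lambda$.
\end{proof}

The elements outside $H$ will be called \emph{leading}. Suppose from now on that
$c\geq3r+2$, and consider the ideal
\[
U=U(A)=\{a\in A: aA^{r+1}=0\}.
\]
For leading $x$, this is the kernel of the map $a\mapsto ax^{r+1}$, whose image
$A^{r+2}$ has dimension $c-r-1$. Therefore
\begin{equation}
\label{decomp}
\dim U=2r+1,\qquad A=Kx\oplus\cdots\oplus Kx^{c-r-1}\oplus U .
\end{equation}
Since $U\subseteq H$, the leading elements are those of the form $xk(x)+u$,
where $u\in U$ and $k$ is a polynomial with $k(0)\neq0$.

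By a {\bf datum} $D=(U,t,z)$ we mean an associative algebra $\Uh=U\oplus tK[t]$,
in which $U$ is an ideal and $tK[t]$ is a subalgebra of polynomials in an
indeterminate $t$, together with an element $z\in U$, such that the following
hold.
\begin{enumerate}[{P}-1]
\item $\dim U=2r+1$, and a product of $2r+2$ elements of $\Uh$ is zero whenever
one of the factors lies in $U$.
\item $Ut^{r+1}=0$.
\item $zU=Uz=0$, $tz=zt$ and $zt^r\neq0$.
\end{enumerate}
An algebra $A$ with a leading element $x$ gives a datum $D(A,x)$, in which
$U=U(A)$, $t$ multiplies $U$ on either side as $x$ does, and $z=x^{c-r}$. Indeed,
the chain $U_1=U$, $U_{i+1}=AU_i+U_iA$ decreases strictly until it reaches zero.
This gives P-1, and P-3 follows because $c-r\geq2r+2$.

Sanders \cite[\S3]{sanders} described Lie rings of fixed additive coexponent by
a bounded ideal, a derivation and an amalgamated central element. The next two
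lemmas are associative counterparts of his construction and his isomorphism
criterion.

\begin{lem}
\label{construct}
Let $D=(U,t,z)$ be a datum and let $c\geq3r+2$.
\begin{enumerate}
\item The subspace $I=(t^{c-r}-z)K[t]$ is an ideal of $\Uh$, and $A_c(D)=\Uh/I$
is nilpotent of class $c$ and coclass $r$. The image $x$ of $t$ is leading, and
$U$ maps isomorphically onto $U(A_c(D))$.
\item If $A$ has class $c$, coclass $r$ and a leading element $x$, then
$A\cong A_c(D(A,x))$.
\item There is a datum $D^-$, independent of $c$, such that the parent of
$A_{c+1}(D)$ is $A_c(D^-)$.
\end{enumerate}
\end{lem}

\begin{proof}
By P-1 and P-3, the element $t^{c-r}-z$ commutes with $t$ and annihilates $U$ on
both sides, so $I$ is an ideal. Projection to $tK[t]$ is injective on $I$. Hence
$I\cap U=0$ and $\dim A_c(D)=(2r+1)+(c-r-1)=c+r$. We have $x^c=zt^r\neq0$ and
$x^{c+1}=0$, which with P-1 shows that the class is $c$. By P-2 and
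\eqref{decomp}, the image of $U$ is $U(A_c(D))$. This proves part~1.

For part~2, the homomorphism $\Uh\to A$ which fixes $U$ and sends $t$ to $x$ is
surjective and kills $I$, and the dimensions agree.

For part~3, the parent of $A_{c+1}(D)$ is its quotient $B$ by $Kzt^r$. Let
$D^-=D(B,x)$, with distinguished element $z^-=x^{c-r}$. By \eqref{decomp},
$U(B)=Kz^-\oplus U/Kzt^r$. Here $z^-$ annihilates $U(B)$ on both sides,
$tz^-=z^-t=z$, and all other products are inherited from $D$. This description
does not involve $c$.
\end{proof}

\begin{lem}
\label{criterion}
Let $D=(U,t,z)$ and $D'=(U',t,z')$ be data and let $c\geq3r+2$. Let
$\pi:U'\to U$ be an algebra isomorphism, and let $s=tk+u$, where $u\in U$ and
$k\in K[t]$ with $k(0)\neq0$. There is an isomorphism $A_c(D')\to A_c(D)$ which
extends $\pi$ and sends the image of $t$ to the image of $s$ if and only if
\begin{enumerate}
\item $\pi(ta)=s\pi(a)$ and $\pi(at)=\pi(a)s$ for all $a\in U'$, and
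\item $\pi(z')=zk^{c-r}$.
\end{enumerate}
Every isomorphism $A_c(D')\to A_c(D)$ arises from such a triple $(\pi,k,u)$.
\end{lem}

\begin{proof}
An isomorphism maps $U'$ onto $U$ and preserves leading elements, which gives the
last assertion. By P-1 we have $s^{c-r}=t^{c-r}k^{c-r}$, and the image of this in
$A_c(D)$ is $zk^{c-r}$. So the conditions are necessary.

Conversely, by condition~1, $\pi$ extends to a homomorphism $\Uh'\to A_c(D)$
sending $t$ to the image of $s$. By condition~2 it factors through $A_c(D')$. Its
image contains $U$ and $xk(x)$, and the latter generates $xK[x]$. So it is
surjective, and it is an isomorphism by dimension.
\end{proof}

The class enters only through the exponent in condition~2. Call $D$ \emph{split}
if $U=M\oplus zK[t]$ for some ideal $M$ of $\Uh$.

\begin{lem}
\label{shift}
Let $c,c'\geq3r+2$, and suppose that $(\pi,k,u)$ gives an isomorphism
$A_c(D')\to A_c(D)$. If $D$ is split, or if $k^{c'-c}\equiv1\pmod{t^r}$, then
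$A_{c'}(D')\cong A_{c'}(D)$.
\end{lem}

\begin{proof}
Let $h=k^{c'-c}$, calculated modulo $t^{r+1}$. It is enough to find an
automorphism $\sigma$ of $\Uh$ with $\sigma(U)=U$, $\sigma(t)=t$ and
$\sigma(z)=zh$, since $(\sigma\pi,k,\sigma(u))$ then satisfies
Lemma~\ref{criterion} for $c'$.

If $D$ is split, let $\sigma$ be the identity on $M$ and multiplication by $h$ on
$zK[t]$. In the other case $h=1+\nu t^r$ with $\nu\in K$, and we put
$\sigma(a)=a+\nu at^r$ for $a\in U$. In $A=A_c(D)$, the space $Ux^r$ lies in
$A^{r+1}$ and is killed by $x$, so it lies in $A^c$ and annihilates $A$ on both
sides. In particular $AUx^r=0$, and also $UAx^r\subseteq UA^{r+1}=0$. Thus
$\sigma(ab)=ab=\sigma(a)\sigma(b)$ whenever $a$ or $b$ lies in $U$, and $\sigma$
is an automorphism.
\end{proof}

Write $D^*$ for the result of applying the operation $D\mapsto D^-$ exactly $r$
times.

\begin{propn}
\label{paths}
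The datum $D^*$ is always split. From class $3r+2$ onwards, the maximal infinite
paths of $\A_{r,K}$ are precisely the sequences $(A_c(D))_{c\geq3r+2}$ with $D$
split. Two of these sequences with a common vertex coincide.
\end{propn}

\begin{proof}
Let $A=A_{c+r}(D)$ and $N=\{a\in A:ax^r=0\}$. Since $Ax^r=A^{r+1}$ lies in
$x^rK[x]$ and has dimension $c$, the space $N$ is an ideal of dimension $2r$. It
meets $xK[x]$ in $A^{c+1}$. So the image of $N$ in $A/A^{c+1}=A_c(D^*)$ is an
$r$-dimensional ideal which lies in $U(A/A^{c+1})$ and meets $xK[x]$ trivially.
Hence $D^*$ is split.

If $D$ is split, the description in Lemma~\ref{construct} shows that $D^-\cong D$,
so $(A_c(D))$ is an infinite path. By Lemma~\ref{shift}, two such paths which meet
coincide. Finally, every vertex of class at least $3r+2$ on an infinite path is
an $r$th ancestor, and so lies on one of these paths. All the paths so obtained
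share their vertex of class $3r+2$, and hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebras}]
The first assertion follows from Lemma~\ref{construct} and
Proposition~\ref{paths}. Now let $K=\F_q$. If $k(0)\neq0$, then $k^{p^e}$ is a
non-zero constant modulo $t^r$, and so $k^d\equiv1\pmod{t^r}$. By
Lemma~\ref{shift}, the rule
\[
\mu:A_c(D)\longmapsto A_{c+d}(D)
\]
is a well-defined bijection from the vertices of class $c$ to those of class
$c+d$, for every $c\geq3r+2$. This proves part~2. By Lemma~\ref{construct}, $\mu$
commutes with taking parents, and by Proposition~\ref{paths} it moves each
infinite path $d$ steps along itself. This proves part~1.
\end{proof}

To see that the distance $r$ is attained, take $c\geq4r+2$ and consider the
commutative algebra generated by $x$ and $y$ subject to $y^2=x^{c-r+1}$ and
$x^ry=0$. It has basis $x,\ldots,x^c,y,xy,\ldots,x^{r-1}y$, class $c$ and coclass
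$r$. In its $(r-1)$th ancestor $B$, we have $y\in U(B)$, and $y^2$ spans the last
non-zero power of $B$. For a split datum, however, $U^2\subseteq M$ does not
contain $zt^r$. So $B$ lies on no infinite path.

\section{Semigroup algebras and the proof of Theorem~\ref{semigroups}}

We first show that semigroups give rise to only finitely many data, and count the
semigroups belonging to each. A subset of $\Z^m$ is called \emph{definable} if it
is defined by a first-order formula in the language $(+,\leq,0,1)$ of Presburger
arithmetic. We shall use the following result.

\begin{citedthm}[see Woods \cite{woods}]
Let $X\subseteq\Z\times\Z^m$ be definable, and suppose that the fibre
$\{\tau:(c,\tau)\in X\}$ is finite for each $c$. Then there is a positive integer
$d$ such that, on each residue class modulo $d$, the size of the fibre agrees for
large $c$ with a rational polynomial in $c$.
\end{citedthm}

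Let $S$ be a nilpotent semigroup of coclass $r$ and class $c\geq3r+2$. Since $S$
spans $KS$, it contains a leading element $x$. We may therefore write
\[
S=\{x,x^2,\ldots,x^{c+1}=0\}\cup\{y_1,\ldots,y_r\},
\]
and we call a choice of $(x,y_1,\ldots,y_r)$ a \emph{marking}. Give $x^n$ the
code $n$ for $1\leq n\leq c+1$, and give $y_i$ the code $-i$. The \emph{table}
$\tau\in\Z^{r^2+2r}$ of the marked semigroup lists the codes of the products
$xy_i$, $y_ix$ and $y_iy_j$.

For $s\in S$, Lemma~\ref{leading} shows that either $sx^{r+1}=x^{r+1+\omega(s)}$
with $1\leq\omega(s)<c-r$, or $sx^{r+1}=0$. In the second case put
$\omega(s)=c+1$. With $w_i=\omega(y_i)$, the elements
\begin{equation}
\label{basis}
y_1-x^{w_1},\ \ldots,\ y_r-x^{w_r},\ x^{c-r},\ \ldots,\ x^c
\end{equation}
form a basis of $U(KS)$. The coordinates of an element of $U(KS)$ in this basis
are its coefficients at $y_1,\ldots,y_r,x^{c-r},\ldots,x^c$. The product of a
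basis element with another one, or with $x$, is a sum of at most four terms
$\pm s$ with $s\in S$. So the structure constants of $D(KS,x)$ are integers of
absolute value at most $4$ which do not depend on $K$. We call this array of
integers the \emph{type} of the marked semigroup.

The types which occur for $c\geq3r+2$ form a finite set $\D$, and each defines a
datum over every field. By Lemma~\ref{construct} and \eqref{basis},
\begin{equation}
\label{determined}
\text{the table is determined by $c$, the type and $(w_1,\ldots,w_r)$.}
\end{equation}
In each isomorphism class of semigroups choose the lexicographically least table.
Let $n_D(c)$ be the number of chosen tables of class $c$ and type $D$. The label
of a vertex $B$ of class $c$ in $\G_{r,K}$ is then
\begin{equation}
\label{label}
\sum_{D\in\D,\ A_c(D)\cong B}n_D(c).
\end{equation}

\begin{lem}
\label{count}
For large $c$, each $n_D(c)$ is a quasi-polynomial of degree at most $r$.
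\end{lem}

\begin{proof}
Given $c\geq3r+2$ and any list $\tau$ of $r^2+2r$ codes, define an operation on
the codes as follows. Powers of $x$ are multiplied by adding exponents and
truncating at $c+1$. The products $xy_i$, $y_ix$ and $y_iy_j$ are read from
$\tau$. For $2\leq n\leq r$ put $x^ny_i=x(x^{n-1}y_i)$. Discard $\tau$ unless
every $x^ry_i$ is a power of $x$, and then put $x^ny_i=x^{n-r}(x^ry_i)$ for
$n>r$. Treat $y_ix^n$ symmetrically. Since $r$ is fixed, the code of a product is
a definable function of $c$, $\tau$ and the codes of the factors.

A list which is not discarded is the table of a marked semigroup of class $c$ if
and only if the operation is associative and every product of $r+1$ elements has
code at least $r+1$. Necessity follows from Lemma~\ref{leading}. For sufficiency,
note that $x^ns=x^{n-r}(x^rs)$ has code at least $\min(n+1,c+1)$ when $n>r$, so
that every product of $c+1$ elements equals $x^{c+1}$. Thus the set of pairs
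$(c,\tau)$ arising from marked semigroups is definable.

By Lemma~\ref{leading}, $S^n\setminus S^{n+1}=\{x^n\}$ for $r<n\leq c$. An
isomorphism between two of the semigroups therefore fixes every code greater
than $r$ and permutes the remaining $2r$ codes. So isomorphism is a disjunction
of $(2r)!$ definable conditions, and the set of chosen tables is definable. The
$w_i$ are definable functions of $(c,\tau)$, and hence so are the entries of the
type. The theorem quoted above now applies, and $n_D(c)\leq c^r$ by
\eqref{determined}.
\end{proof}

It remains to understand, for two data $D'$ and $D$ defined over the prime field
of $K$, the set
\[
E_K(D',D)=\{c\geq3r+2: A_c(D')\cong A_c(D)\text{ over }K\}.
\]
For $\nu\in K^\times$ let $D^\nu=(U,t,\nu z)$. Put $\Ub=U/(\Uh U+U\Uh+Kz)$. This
space is naturally isomorphic to $H/A^2$ for each of the algebras
$A=A_c(D^\nu)$. Fix bases of $\Ub$ and $\Ub'$ over the prime field.

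An isomorphism $A_c(D')\to A_c(D^\nu)$, given by a triple $(\pi,k,u)$, acts
modulo the hyperplanes $H$ by the scalar $\alpha=k(0)$. It also induces a map
$\Ub'\to\Ub$, of determinant $\delta$ say. Put $\beta=\nu\alpha^{c-r}$, and let
$W_c(K)\subseteq(K^\times)^3$ be the set of all $(\alpha,\beta,\delta)$ obtained
as $\nu$ and the isomorphism vary. Then
\begin{equation}
\label{membership}
c\in E_K(D',D)\iff W_c(K)\text{ has a point with }\beta=\alpha^{c-r}.
\end{equation}
In this notation, condition~2 of Lemma~\ref{criterion} reads
\begin{equation}
\label{binomial}
\pi(z')=\beta z\sum_{j=0}^r\binom{c-r}{j}\bigl(\alpha^{-1}k-1\bigr)^j .
\end{equation}
Condition~1 does not involve $c$, and by P-1 we may assume that $\deg k\leq2r$.

\begin{lem}
\label{coset}
The set $W_c(K)$ is empty or a coset of a subgroup of $(K^\times)^3$.
\end{lem}

\begin{proof}
By Lemma~\ref{criterion}, a triple giving an isomorphism $A_c(D')\to A_c(D^\nu)$
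also gives one $A_c((D')^{\theta})\to A_c(D^{\nu\theta})$ for each
$\theta\in K^\times$, with the same $\alpha$ and $\delta$. So three points
$\xi_1,\xi_2,\xi_3$ of $W_c(K)$, with parameters $\nu_1,\nu_2,\nu_3$, yield
isomorphisms
\[
A_c(D')\to A_c(D^{\nu_3})\to A_c((D')^{\nu_3/\nu_2})\to
A_c(D^{\nu_1\nu_3/\nu_2}).
\]
The composite shows that $\xi_1\xi_2^{-1}\xi_3\in W_c(K)$.
\end{proof}

\begin{lem}
\label{equations}
Let $D'$ and $D$ be defined over $\Q$, and let $L$ be algebraically closed of
characteristic zero. Either $W_c(L)$ is empty for all large $c$, or there are
integers $a_0,a_1,a_2,b_1,b_2,e_2$ and rational functions
$\rho_0,\rho_1,\rho_2\in\Q(T)^\times$ such that, for all large $c$, the set
$W_c(L)$ is defined by
\[
\alpha^{a_0}=\rho_0(c),\qquad
\alpha^{a_1}\beta^{b_1}=\rho_1(c),\qquad
\alpha^{a_2}\beta^{b_2}\delta^{e_2}=\rho_2(c).
\]
If $a_0$, $b_1$ or $e_2$ is zero, then the corresponding equation is $1=1$.
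\end{lem}

\begin{proof}
By \eqref{binomial}, $W_c$ is defined by a first-order formula in the language of
fields, with $c$ as a parameter. So it makes sense for any value of $c$ in an
algebraically closed field of characteristic zero. By elimination of quantifiers,
a first-order statement about this parameter holds for a transcendental $T$ if
and only if it holds for all large integers.

Lemma~\ref{coset} therefore shows that $W_T$, taken over the algebraic closure of
$\Q(T)$, is empty or a coset. If it is empty we have the first alternative.
Otherwise it is a coset of a constructible, and hence closed, subgroup of the
torus. Such a subgroup is the common kernel of a lattice $\Lambda\leq\Z^3$ of
characters. Each character in $\Lambda$ is constant on $W_T$, and its value lies
in $\Q(T)$ because $W_T$ is Galois invariant. A basis of $\Lambda$ in echelon form
gives equations for $W_T$ of the stated shape. That these equations define $W_T$
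is a first-order statement about $T$, so it holds for all large integers.
\end{proof}

Putting $m=c-r$ and $\beta=\alpha^m$ in these equations gives the system
\begin{equation}
\label{system}
\alpha^{a_0}=\rho_0(c),\qquad
\alpha^{a_1+b_1m}=\rho_1(c),\qquad
\alpha^{a_2+b_2m}\delta^{e_2}=\rho_2(c).
\end{equation}

\begin{propn}
\label{periodic}
Suppose that $K$ has positive characteristic or is algebraically closed, and that
$D'$ and $D$ are defined over its prime field. Then $E_K(D',D)$ is eventually
periodic.
\end{propn}

\begin{proof}
Suppose first that $K$ has characteristic $p$, and let $K_0$ be the algebraic
closure of $\F_p$ in $K$. We claim that $E_K(D',D)=E_{K_0}(D',D)$. For fixed $c$,
the isomorphisms $A_c(D')\to A_c(D)$ form a variety over $\F_p$. Its geometric
components are disjoint, and each is a homogeneous space under the identity
component of the automorphism group. Every automorphism of $\overline{\F}_p$ over
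$K_0$ extends to one of $\overline K$ over $K$. So a component containing a
$K$-point is defined over $K_0$, and hence over a finite subfield of $K_0$. By
Lang's theorem \cite{lang}, a homogeneous space under a connected algebraic group
over a finite field has a rational point. This proves the claim, and we may
assume that $K=K_0$.

By \eqref{binomial}, $W_c(K)$ depends only on $c$ modulo a power of $p$. Restrict
$c$ to one residue class, on which we may suppose that $W_c(K)=\xi\Gamma$ is a
fixed coset. Let $\chi_c(\alpha,\beta,\delta)=\alpha^{c-r}\beta^{-1}$. Then
\eqref{membership} asks whether $\chi_c(\xi)\in\chi_c(\Gamma)$. As $\xi$ has
finite order, we may refine the residue class so that $\chi_c(\xi)$ is constant,
of order $n$ say.

The torsion group $K^\times$ has at most one subgroup of each finite order. So
$\chi_c(\xi)\in\chi_c(\Gamma)$ if and only if, for each prime power $\ell^j>1$
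exactly dividing $n$, the character $\chi_c$ is non-trivial on the group of
$\ell^{j-1}$th powers in the $\ell$-primary part of $\Gamma$. The integers $c$ for
which $\chi_c$ is trivial on a given subgroup form either the empty set or a
coset of a subgroup of $\Z$. The result follows in this case.

Now let $K$ be algebraically closed of characteristic zero, and suppose that
$E_K(D',D)$ is infinite. By Lemma~\ref{equations} we must decide when
\eqref{system} is soluble. Its third equation can always be solved for $\delta$.
If $a_0=0$ or $b_1=0$, the system is soluble for all large $c$. Otherwise,
solubility implies that
\[
\rho_0(c)^{a_1+b_1m}=\rho_1(c)^{a_0}.
\]
The rational number on the right has logarithmic height $O(\log c)$. The one on
the left has logarithmic height at least $|a_1+b_1m|\log2$ unless
$\rho_0(c)=\pm1$. As the equation holds infinitely often, $\rho_0$ and then
$\rho_1$ must be constants $\pm1$. Every solution now has $\alpha^{2a_0}=1$, so
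solubility depends only on $c$ modulo $2a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semigroups}]
The graph $\G_{r,K}$ is closed under taking parents, since
$KS/(KS)^c\cong K(S/S^c)$. A maximal infinite path in it passes through
$A_{4r+2}(D)$ for some $D\in\D$. By Proposition~\ref{paths}, it is then the path
determined by $(A_c(D^*))$. So there are at most $|\D|$ such paths.

Now let $K$ be as in Proposition~\ref{periodic}. Let $\D^+$ consist of the data
$D$, $D^-$ and $D^*$ with $D\in\D$, all of which are defined over the prime field.
By Proposition~\ref{periodic} and Lemma~\ref{count}, we can choose $d$ and
$c_0\geq3r+2$ so that the following hold for $c\geq c_0$ on each residue class
modulo $d$. Membership of $E_K(D',D)$ is constant for all $D',D\in\D^+$, and each
$n_D$ is a polynomial which is either identically zero or never zero.

For a vertex $B\cong A_c(D)$ of $\G_{r,K}$, with $c\geq c_0$ and $D\in\D^+$, put
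$\mu(B)=A_{c+d}(D)$. This does not depend on the choice of $D$. Taking $D\in\D$
with $n_D(c)>0$ shows that $\mu$ is a bijection from the vertices of class $c$ to
those of class $c+d$. The data $D^-$ show that it commutes with taking parents,
and the data $D^*$ show that it moves each infinite path $d$ steps along itself.
Finally, by \eqref{label}, the label of $\mu^i(B)$ is the sum of $n_D(c+id)$ over
a set of types which does not depend on $i$. It is therefore a rational
polynomial in $i$ of degree at most $r$.
\end{proof}

\section{Dependence on the field and the proof of Theorem~\ref{failure}}

\subsection{The number of infinite paths for $r\geq3$.}\mbox{}

Extension of scalars maps $\G_{r,\Q}$ onto $\G_{r,\mathbb C}$ and commutes with
taking parents. There are finitely many vertices of each class, so by K\"onig's
lemma every maximal infinite path of $\G_{r,\mathbb C}$ is the image of one in
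$\G_{r,\Q}$. It suffices to find two paths with the same image.

For $c\geq2$, define two semigroups on $\{x,\ldots,x^c,y_1,\ldots,y_r,0\}$. All
products involving some $y_i$ are zero, except that $y_1^2=y_2^2=y_3$ in the first
and $y_1y_2=y_2y_1=y_3$ in the second. As $c$ varies, each family gives an
infinite path. Over $\mathbb C$ the two algebras are isomorphic, because the two
symmetric bilinear forms on the span of $y_1,y_2$ are equivalent.

Over $\Q$, the second algebra has an element $a=y_1$ with $a^2=0$ and
$aA\not\subseteq A^3$. In the first, if $a$ has coefficients
$\alpha,\beta_1,\beta_2$ at $x,y_1,y_2$, then
$a^2\equiv\alpha^2x^2+(\beta_1^2+\beta_2^2)y_3$ modulo $A^3$. Thus $a^2=0$ forces
$\alpha=\beta_1=\beta_2=0$, and then $aA\subseteq A^3$. So the two paths are
distinct over $\Q$, which proves the first assertion of Theorem~\ref{failure}.

\subsection{Two-generator algebras over a number field.}\mbox{}

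Let $K$ be a number field. We use Hilbert's irreducibility theorem in the
following form \cite[Chapter~3]{serretopics}. If a polynomial in $K(T)[Y]$ has no
root in $K(T)$, then the positive integers $c$ for which its specialisation at
$T=c$ has a root in $K$ form a set of density zero. Note that $A_c(D)$ needs
exactly two generators when $\dim\Ub=1$.

\begin{lem}
\label{dichotomy}
Let $D'$ and $D$ be data over $\Q$ with $\dim\Ub'=\dim\Ub=1$. There is a positive
integer $d$ such that, in each residue class modulo $d$, the set $E_K(D',D)$
either contains all large integers or has density zero.
\end{lem}

\begin{proof}
We may assume the second alternative of Lemma~\ref{equations} for
$L=\overline K$. Let $c$ be large. If $c\in E_K(D',D)$, then \eqref{system} has a
solution $\alpha,\delta\in K^\times$. Conversely, given such a solution, the
isomorphisms $A_c(D')\to A_c(D)$ over $\overline K$ with these values of $\alpha$
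and $\delta$ form a non-empty variety defined over $K$. It is a principal
homogeneous space under the group of automorphisms of $A=A_c(D)$ which act
trivially on the two lines $A/H$ and $H/A^2$. This group is unipotent, so the
space has a $K$-point \cite[III.2.1]{serregalois}. Thus $c\in E_K(D',D)$ if and
only if \eqref{system} is soluble in $K^\times$.

Let $n$ be the number of roots of unity in $K$. If $b_1\neq0$, the second equation
shows that $\alpha$ has logarithmic height $O(c^{-1}\log c)$. By Northcott's
theorem, $\alpha$ is then a root of unity for large $c$, and we may add the
equation $\alpha^n=1$ to the system.

In either case put $d=n\max(|e_2|,1)$, and let $m$ range over the residue class of
some $m_0$ modulo $d$. Replacing $m$ by $m_0$ in the exponents does not affect
solubility, since in the third equation the difference can be absorbed into
$\delta$. The exponents are now constant. Putting their matrix into Smith normal
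form turns solubility into finitely many conditions
\[
\sigma_j(c)\text{ is an $f_j$th power in }K^\times ,
\]
where $\sigma_j\in\Q(T)^\times$ and $f_j\geq0$, a zeroth power being $1$. Such a
condition holds for all large $c$ if $\sigma_j$ is an $f_j$th power in
$K(T)^\times$. Otherwise it holds on a set of density zero. This is clear for
$f_j=0$, and follows from Hilbert's theorem for $f_j>0$.
\end{proof}

\subsection{Two families of semigroups of coclass $r\geq13$.}\mbox{}

Choose a set $\Delta$ of $r-1$ pairs of non-negative integers which contains
$(1,3)$ and $(3,1)$ and is closed under decreasing either coordinate. The smallest
such set has $12$ elements, so this is possible for $r\geq13$. Note that $a+b<r$
for $(a,b)\in\Delta$.

For $c\geq3r+2$ and $\epsilon\in\{0,1\}$, we define a semigroup $S_c(\epsilon)$
generated by $x$ and $y$, with non-zero elements
\[
x^i\quad(1\leq i\leq c),\qquad x^ayx^b\quad((a,b)\in\Delta),\qquad v .
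\]
The words $x^i$ with $i>c$, the words $x^ayx^b$ with $(a,b)\notin\Delta$, and all
words containing $y$ at least three times have the value $0$. The remaining words
are evaluated by
\[
x^ayx^iyx^b=
\begin{cases}
v,& i\leq1\text{ and }a=b=0,\\
x^{c-1+a+b},& i=3,\text{ or } i=2\text{ and }\epsilon=1,\\
0,&\text{otherwise.}
\end{cases}
\]
We must check that equality of values is preserved on multiplying by a letter.
For $x$ this is immediate. For $y$, the word $x^ayx^by$ is non-zero only if
$a\leq1$ and $b\leq3$, and $yx^ayx^b$ is non-zero only if $a\leq3$ and $b\leq1$.
In both cases $(a,b)\in\Delta$, so words of value $0$ keep that value. The only
other values taken by more than one word are $v$, $x^{c-1}$ and $x^c$, and every
word with one of these values is killed by $y$ on either side.

Thus $S_c(\epsilon)$ is a nilpotent semigroup of class $c$ and coclass $r$. Mark
it by $x$ and a fixed ordering of the elements $x^ayx^b$ and $v$. These elements
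are killed by $x^{r+1}$, so the resulting type $D_\epsilon$ does not depend on $c$.

\begin{lem}
\label{square}
Let $K$ have characteristic zero and let $c\geq3r+2$ be odd. Then
$KS_c(1)\cong KS_c(0)$ if and only if $(c+1)/2$ is a square in $K$.
\end{lem}

\begin{proof}
We calculate in $B=KS_c(0)$. For a polynomial $f=\sum f_it^i$ we have
\begin{equation}
\label{sandwich}
yf(x)y=(f_0+f_1)v+f_3x^{c-1}.
\end{equation}
The ideal $J$ generated by $y$ lies in $U(B)$ and satisfies $J^3=0$.

Suppose that $X,Y\in B$ are the images of the generators of $S_c(1)$ under an
isomorphism. Then $X$ is leading, so $X\equiv g(x)$ modulo $J$, where
$g=\alpha(t+\gamma t^2+\cdots)$ and $\alpha\neq0$. Also $Y\in U(B)$, so
$Y=Y_0+Y_1$ with
\[
Y_0\in Kv+x^{c-r}K[x],\qquad Y_1=\sum_{(a,b)\in\Delta} e_{ab}\,x^ayx^b .
\]
Since $X$ and $Y$ generate $B$, the coefficient $\delta=e_{00}$ is non-zero. The
element $Y_0$ annihilates $U(B)$ on both sides and $J^3=0$, so
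$YX^iY=Y_1g(x)^iY_1$. By P-1, $X^{c-1}=g(x)^{c-1}$. Write
\[
e(t)=\Bigl(\sum_b e_{0b}t^b\Bigr)\Bigl(\sum_a e_{a0}t^a\Bigr)
=\delta^2(1+\kappa t+\cdots).
\]
Then $YX^iY\equiv y\,e(x)g(x)^i\,y$ modulo $Kx^c$. Using \eqref{sandwich}, compare
the coefficients of $v$ in the relation $Y^2=YXY$, and those of $x^{c-1}$ in the
relation $YX^2Y=YX^3Y$. This gives
\[
1+\kappa=\alpha,\qquad \kappa+2\gamma=\alpha,
\]
so that $\gamma=1/2$. Next, since $yx^iy=0$ for $i>3$, the relation
$YX^3Y=X^{c-1}$ reads
\[
\alpha^3\delta^2(x^{c-1}+\kappa x^c)
=\alpha^{c-1}\bigl(x^{c-1}+(c-1)\gamma x^c\bigr).
\]
Hence
\begin{equation}
\label{values}
\kappa=\frac{c-1}2,\qquad\alpha=\frac{c+1}2,\qquad\delta^2=\alpha^{c-4}.
\end{equation}
As $c$ is odd, $\alpha$ is a square.

Conversely, if $(c+1)/2$ is a square, choose $\kappa,\alpha,\delta\in K$
satisfying \eqref{values}, and put
\[
X=\alpha\Bigl(x+\frac{x^2}2\Bigr),\qquad
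Y=\delta\Bigl(y+\kappa\,yx-\frac\kappa2\,yx^2\Bigr).
\]
From \eqref{sandwich} we obtain
\[
Y^2=YXY=\alpha\delta^2v,\qquad
YX^2Y=YX^3Y=\alpha^3\delta^2(x^{c-1}+\kappa x^c)=X^{c-1},
\]
and $YX^iY=0$ for $i>3$. Moreover $X^{c+1}=0$, $X^aYX^b=0$ for
$(a,b)\notin\Delta$, and every word containing $Y$ three times vanishes. So $X$
and $Y$ satisfy the relations of $S_c(1)$. They generate $B$, and the two algebras
have the same dimension, so they define an isomorphism.
\end{proof}

Lemma~\ref{dichotomy} now ensures that these sporadic isomorphisms are not
compensated elsewhere in the graph.

\begin{proof}[Completion of the proof of Theorem~\ref{failure}]
Let $K$ be a number field, let $r\geq13$, and suppose that every maximal coclass
tree of $\G_{r,K}$ is virtually periodic. Let $N(c)$ be the number of vertices $A$
of class $c$ with $\dim A/A^2=2$.

We first show that $N$ is eventually periodic. The $r$th ancestor of a vertex of
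class at least $4r+2$ lies on one of the finitely many paths $(A_c(D^*))$ with
$D\in\D$. Each of these either lies in $\G_{r,K}$ or meets it in a finite set. So
all but finitely many vertices have their $r$th ancestor on an infinite path of
$\G_{r,K}$. By Proposition~\ref{paths}, they lie in finitely many maximal coclass
trees. If $A_1\to A_2\to\cdots$ is the infinite path of such a tree, then each
$\T(A_l)$ contains all but finitely many vertices of the tree. Virtual periodicity
therefore makes the number of its vertices of class $c$ eventually periodic. Since
$\dim A/A^2$ is constant on each tree, the same is true of $N$.

Choose an even $d$ which is an eventual period of $N$, a period of all the
quasi-polynomials $n_D$, and a modulus for Lemma~\ref{dichotomy} for all pairs of
two-generator types. The set
\[
Q=\{c\geq1:\ c\text{ is odd and }(c+1)/2\text{ is a square in }K\}
\]
is infinite, and it has density zero by Hilbert's theorem. Choose a residue class
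$C$ modulo $d$ which contains infinitely many elements of $Q$. All elements of $C$
are odd.

Let $\D_C$ consist of $D_0$, $D_1$ and the two-generator types $D$ with $n_D(c)>0$
for all large $c\in C$. Write $D'\sim_cD$ if $c\in E_K(D',D)$. For large $c\in C$,
the number of $\sim_c$-classes in $\D_C$ is $N(c)$. Write $D'\sim D$ if
$D'\sim_cD$ for all large $c\in C$. By Lemma~\ref{dichotomy}, the relations
$\sim_c$ and $\sim$ agree for all $c\in C$ outside a set of density zero. So the
eventual constant value of $N$ on $C$ is the number of $\sim$-classes.

By Lemma~\ref{square}, $D_1\not\sim D_0$, whereas $D_1\sim_cD_0$ for all large
$c\in C\cap Q$. For such $c$ the relation $\sim_c$ is strictly coarser than
$\sim$, and $N(c)$ is smaller than its eventual value. This is a contradiction.
\end{proof}

\section{A formula for the number of semigroups of order $n$ and coclass $r$}

We now prove Theorem~\ref{formula}. Put $c=n-r-1$. For $c\geq3r+2$ we have
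$\Sigma_{n,r}=\sum_{D\in\D}n_D(c)$, which is eventually a quasi-polynomial by
Lemma~\ref{count}. It remains to calculate its leading term.

Call $w=(w_1,\ldots,w_r)$ \emph{generic} if its entries are distinct, lie between
$2$ and $c-r-2$, and include none of the numbers $w_i+1$ and $w_i+w_j$. By
\eqref{determined}, only $O(c^{r-1})$ tables have a non-generic $w$.

Consider a marked semigroup with generic $w$. For $s,s'\in S$, the number
$\omega(ss')$ equals $\omega(s)+\omega(s')$ if this is less than $c-r$, and
equals $c+1$ otherwise. So none of the products $xy_i$, $y_ix$ and $y_iy_j$ lies
in $\{y_1,\ldots,y_r\}$, and $xy_i=y_ix=x^{w_i+1}$. It follows that
$y_iy_jx=x^{w_i+w_j+1}$, whence
\[
y_iy_j=x^{w_i+w_j}\ \text{ if }w_i+w_j<c,\qquad
y_iy_j\in\{x^c,0\}\ \text{ if }w_i+w_j\geq c .
\]
Conversely, every choice allowed here defines a nilpotent semigroup of class $c$
with the given $w$. Indeed, any product of three elements, however bracketed, is
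found by replacing each $y_i$ with $x^{w_i}$. Thus a generic $w$ belongs to
exactly $2^{\varphi(w)}$ tables, where $\varphi(w)$ is the number of ordered
pairs $(i,j)$ with $w_i+w_j\geq c$.

In each of these semigroups $x$ is the only leading element. So there are exactly
$r!$ markings, and they have distinct tables because the $w_i$ are distinct.
Therefore
\[
\Sigma_{n,r}=\frac1{r!}\sum_{w\text{ generic}}2^{\varphi(w)}+O(c^{r-1})
=\frac{c^r}{r!}\int_{[0,1]^r}2^{\#\{(i,j)\,:\,\theta_i+\theta_j>1\}}\,d\theta
+O(c^{r-1}).
\]
To evaluate the integral, regard the $\theta_i$ as independent uniform random
variables, and renumber them so that $|\theta_i-\frac12|$ increases with $i$. The
signs of the numbers $\theta_i-\frac12$ remain independent and uniformly
distributed. The $2i-1$ ordered pairs whose larger index is $i$ are all counted
if $\theta_i>\frac12$, and none of them is counted if $\theta_i<\frac12$. Hence
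the integral equals
\[
\prod_{i=1}^r\frac{1+2^{2i-1}}2 ,
\]
and Theorem~\ref{formula} follows. For $r=1$ the leading term is $3n/2$, in
agreement with the exact count $n+\lfloor n/2\rfloor+2$ obtained in
\cite{distler} for $n\geq5$.

\end{document}
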